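# Continuous Spectrum of the Integrable $sl(2/1)$ Superspin Chains at Arbitrary Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaled gaps of the integrable $3\otimes\bar3\otimes3\otimes\bar3\ldots$ $sl(2/1)$ chain with antiperiodic fermions fill an interval in the thermodynamic limit. The proof extends to all chains that alternate a supersymmetrized representation with $k$ boxes and its dual, and it uses neither the string hypothesis nor numerical input. We obtain the threshold, the dispersion law and the density of the levels, which is proportional to $\ln L+(k+1)\ln\ln L$. The threshold and the dispersion law are those of the $SU(2/1)$ WZW model at level $k$. The periodic chain is left for further study.

## 1 Introduction

Network models of delocalization transitions lead to superspin chains in which a representation alternates with its dual. The integrable $3\otimes\bar3$ chain [2,3] was proposed as a solvable model of this kind. Essler, Frahm and Saleur [1] discovered that it seems to have a *continuous* spectrum of critical exponents, although each site carries only three states.

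Their evidence came from a string analysis and from extrapolating a few levels, for both periodic and antiperiodic fermions. They proposed the $SU(2/1)$ WZW model at level one as the continuum limit. For larger representations they conjectured a continuum at higher level.

Saleur and Schomerus [4] later constructed the WZW partition function and compared it with the chain. Frahm and Martins [5] observed continua in the $q$-deformed chain. Frahm and Hobuß [6] labelled their levels by a quasi momentum, found numerically to vanish as $1/\ln L$. For the staggered six-vertex model, whose roots are real, the density of states is known from Wiener–Hopf methods, integral equations and the ODE/IQFT correspondence [7,8,9].

The present chain is harder, because its roots form strings whose deviations contribute at leading order. This is clear in the recent work of Sedrakyan [10] on a related staggered spin-1 chain. There the exact Bethe equations, solved numerically, give a fine structure twice as large as ideal strings predict, and an analytic derivation is left open. The isotropic chain also has a marginal perturbation, whose logarithms compete with those of the continuum. To our knowledge its continuous spectrum has not been established for any $k$, nor has its density of levels been derived.

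Our purpose is to do both in the Neveu–Schwarz (NS) sector. We use the functional relations method [11], with relations that mix the two families of roots as in Suzuki's work on anharmonic oscillators [12]. Usually one assumes analyticity properties and derives integral equations. We go the other way: we solve the integral equations, with bounds uniform in $L$, and build Bethe roots from the solution.

Section 2 recalls the prediction of the WZW model. Section 3 states the result and constructs the states, and Section 4 discusses what remains open. The estimates are in Appendix A and the algebra is in Appendix B.

## 2 Expectations from the WZW model

At level $k$ the typical representation $[b,j]$ has weight $(j^2-b^2)/(k+1)$, and spectral flow to the NS sector adds $k/4-j$ [1]. The continuum is expected to arise from imaginary charges $b=is$ [1,4]. For $j=k/2$ this gives
$$
h+\bar h=-\frac{k}{2(k+1)}+\frac{2s^2}{k+1},\qquad s\in\mathbb R .\tag{2.1}
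$$
The field theory does not say which values of $s$ occur on a finite lattice. Nothing in this section is used below.

## 3 Analysis of the lattice model

### 3.1 Definition of the chains

Let $V=[k/2,k/2]$, of dimension $2k+1$, and put $n=2k$. We consider $(V\otimes\bar V)^{\otimes L}$ with antiperiodic fermions. In the neutral sector the Bethe equations read
$$
\Big(\frac{u_j+ik}{u_j-ik}\Big)^L=-\prod_{\beta=1}^N\frac{u_j-\gamma_\beta+i}{u_j-\gamma_\beta-i},\qquad j=1,\dots,N,\tag{3.1}
$$
together with the same equations for $u\leftrightarrow\gamma$. Let $Q_+$ and $Q_-$ be the monic polynomials with roots $u_j$ and $\gamma_\beta$. We use (3.1) in the form that there are polynomials $T^\sigma$, $\sigma=\pm$, with
$$
T^\sigma(u)Q_\sigma(u)=(u+ik)^LQ_{-\sigma}(u-i)+(u-ik)^LQ_{-\sigma}(u+i).\tag{3.2}
$$

Put $z_a=u+\frac i2(j+1-2a)$. Let $D_j^\sigma(u)$ be the determinant of the $j\times j$ tridiagonal matrix with diagonal $T^\sigma(z_1),T^{-\sigma}(z_2),\dots$. In row $a$ its entries are $-(z_a-ik)^L$ to the left of the diagonal and $-(z_a+ik)^L$ to the right.

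The $2k+1$ terms of $D_n^\pm$ are the Bethe ansatz expressions for the eigenvalues of the two transfer matrices $\tau^\pm$ with auxiliary spaces $V$ and $\bar V$. For $k=1$, $D_2^\pm/(u^2+\frac14)^L$ are the eigenvalues of [1,3], with $v=i(u-\frac i2)$ and a trace in place of the supertrace. The Hamiltonian is
$$
H=i\,\partial_u\ln(\tau^+\tau^-)\big|_{u=i/2}-2L\sum_{a=1}^{n}\frac1a .\tag{3.3}
$$
For $k=1$ it is the Hamiltonian of [1]. A solution with no root at $\pm ik$ has energy
$$
E=-\sum_j\frac{2k}{u_j^2+k^2}-\sum_\beta\frac{2k}{\gamma_\beta^2+k^2}.\tag{3.4}
$$
As in [1], the Fermi velocity is $\pi$ and the scaled gap is
$$
x=\frac{L}{2\pi^2}(E-Le_k),\qquad e_k=-4\sum_{l=1}^k\frac1{2l-1}.
$$
For $k=1$, $Le_1=-4L$ is the energy of the singlet of the periodic chain.

**Theorem.** *For every $k\ge1$ there are $c,L_0>0$ with the following property. Let $L\ge L_0$, and let $m$ be an integer with $m\equiv L\pmod 2$ and $|m|\le c\ln L$. Then (3.2) has a solution with $N=kL$ and no root at $\pm ik$, whose energy is a real eigenvalue of $H$. Its scaled gap $x_m=x_{-m}$ increases strictly with $|m|$, and*
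$$
x_m=-\frac{k}{2(k+1)}+\frac{2s_m^2}{k+1}+O\Big(\frac{1+m^2}{\ln^3L}\Big),\qquad 
s_m=\frac{(k+1)\,\pi m}{4\,[\ln L+(k+1)\ln\ln L]} .\tag{3.5}
$$
*The same number $s_m$ is measured by the ratio of the two transfer matrices:*
$$
\ln\frac{D_n^+(0)}{D_n^-(0)}=4\pi s_m+O\Big(\frac{|m|}{\ln^2L}\Big).\tag{3.6}
$$

Throughout, $C$ and $O(\cdot)$ depend only on $k$, while $C_L$ may also depend on $L$. The integer $m$ plays the role of the strange string imbalance $N_+-N_-$ of [1].

### 3.2 Functional relations

Write $f^{[a]}(u)=f(u+ia/2)$. Let $\phi_n=u^L$ and $\phi_j=1$ for $j\neq n$. Put
$$
f_j=\prod_{a=1}^{\min(j,n)}\Big(u^2+\tfrac14(j+n+2-2a)^2\Big)^L,\qquad 
\Pi_j=\prod_{a=1}^{j-n}\Big(u+\tfrac i2(j-n+1-2a)\Big)^L,
$$
and $T_j^\sigma=D_j^\sigma/\Pi_j$, so that $T_0^\sigma=1$ and $T_1^\sigma=T^\sigma$. The Desnanot–Jacobi identity for the determinants becomes
$$
(T_j^{\sigma})^{[1]}\,(T_j^{-\sigma})^{[-1]}=f_j\,(1+y_j^\sigma),\qquad 
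y_j^\sigma=\phi_j\,T_{j+1}^\sigma T_{j-1}^{-\sigma}/f_j .\tag{3.7}
$$

For sequences indexed by $j\geq1$, with the entry $j=0$ set to zero, define
$$
(IA)_j=A_{j+1}+A_{j-1},\qquad (JB)_j=B_{j+1}-B_{j-1}.
$$
Then $I$ is symmetric and $J$ is antisymmetric. We also need
$$
K=\frac1{2\cosh\pi x},\qquad M=\frac{\pi}{2\cosh^2\pi x},\qquad \rho=\Big|\tanh\frac{\pi x}2\Big|^L,\qquad \Lambda=\frac{\ln L}{\pi}.
$$
Splitting the logarithms of (3.7) into parts even and odd in $\sigma$ suggests the following equations on the real line:
$$
y_j^\sigma=e^{\alpha_j+\sigma\beta_j}\quad(j\ne n),\qquad y_n^\sigma=\rho\,e^{\alpha_n+\sigma(\beta_n-i\Theta\,\mathrm{sgn}\,x)},\qquad \ln(1+y_j^\sigma)=A_j+\sigma B_j,\tag{3.8}
$$
$$
\alpha=K*IA,\qquad i\beta'=M*JB.\tag{3.9}
$$
They make sense for any complex $\Theta$, and we write $\Theta=\Lambda\varepsilon$. To a solution we associate
$$
X(\varepsilon)=-\frac{L}{2\pi}\int\frac{\cosh\pi x}{\sinh^2\pi x}\,A_n(x)\,dx,\qquad 
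\Omega(x)=\beta_1+\beta_3+\dots+\beta_{n-1}.\tag{3.10}
$$

The functions $y_n^\sigma$ are analytic at the origin when $\Theta=\pi m/2$ with $m\equiv L\pmod 2$. Appendix B shows that for these values our solution gives an eigenvalue of $H$, with
$$
x_m=X\Big(\frac{\pi m}{2\Lambda}\Big),\qquad \ln\frac{D_n^+(0)}{D_n^-(0)}=2\Omega(0).\tag{3.11}
$$
The task is therefore to solve (3.8)–(3.9) in a disc $|\varepsilon|\le\varepsilon_0$ that does not shrink with $L$.

We call $|x|<\Lambda$ the bulk and put $r(x)=\max(\Lambda-|x|,0)$. In the bulk $\rho\le\exp(-2e^{\pi r})$. Outside it $\rho\geq1/C$.

### 3.3 The solution in the bulk

Replacing $\rho$ by zero cuts the system at $j=n$. The first $n-1$ equations then have a one-parameter family of constant solutions, which is the origin of the continuum. Put
$$
\vartheta=\frac\pi{k+1},\qquad [a]=\frac{\sin a\vartheta}{\sin\vartheta},\qquad \mu^2=2\cosh\varepsilon+2\cos\vartheta,
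$$
$$
t_{2a-1}^\sigma=\mu\,[a]\,e^{-i\sigma\varepsilon u},\qquad t_{2a}^\sigma=e^{a\sigma\varepsilon}\big([a+1]+e^{\sigma\varepsilon}[a]\big).\tag{3.12}
$$
Use the identities $[a+1]+[a-1]=2[a]\cos\vartheta$ and $[a]^2-[a+1][a-1]=1$. They give
$$
(t_j^\sigma)^{[1]}(t_j^{-\sigma})^{[-1]}=1+t_{j+1}^\sigma t_{j-1}^{-\sigma},\qquad t_{n+1}^\sigma=0,\qquad t_n^\sigma=e^{(k+1)\sigma\varepsilon}.
$$

Set $y_j^\sigma=t_{j+1}^\sigma t_{j-1}^{-\sigma}$ for $j\le n$, and $y_j^\sigma=(j-n)(j-n+2)$ for $j>n$. The corresponding constants $A^\varepsilon,B^\varepsilon,\alpha^\varepsilon,\beta^\varepsilon$ satisfy $\alpha^\varepsilon_j=\frac12(IA^\varepsilon)_j$ and
$$
B_j^\varepsilon=\varepsilon\ \ (j<n\text{ odd}),\qquad \beta^\varepsilon_1+\beta_3^\varepsilon+\dots+\beta^\varepsilon_{n-1}=(k+1)\varepsilon .\tag{3.13}
$$
All other $B_j^\varepsilon$ and $\beta_j^\varepsilon$ vanish. We write $\underline A,\underline\alpha$ for the values at $\varepsilon=0$.

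Replacing $\rho$ by one gives instead the constant solution $\bar A_j=2\ln(j+1)$, $\bar\alpha_j=\ln j(j+2)$.

### 3.4 The Takhtajan–Babujian solution

For $\Theta=0$ we take $B=\beta=0$, which is the Takhtajan–Babujian sector of [1]. The map $A\mapsto\ln(1+y)$ defined by (3.8)–(3.9) is then monotone. It lowers $\bar A$ and raises $\underline A$. Its iterates from $\bar A$ therefore decrease to a solution $A^0$ with $\underline A\le A^0\le\bar A$. (For finite Y-systems, existence is treated in [13].)

Let $\alpha^0,y^0$ be the associated functions, and put
$$
\nu_j=\frac{y_j^0}{1+y_j^0}\le\bar\nu_j=1-\frac1{(j+1)^2}.
$$
Then $y_j^0\ge j^2/C$ for $j\ne n$, and $\rho/C\le y_n^0\le C\rho$. Appendix A.2 shows that
$$
0\le v_j:=A_j^0-\underline A_j\le C\min\Big\{\frac1j,\frac{j}{(1+r)^2}\Big\},\qquad \|\bar A_j-A_j^0\|_2\le \frac{C_L}j .\tag{3.14}
$$

### 3.5 Excitations

We now insert the solution (3.12) in the bulk. Let $\chi$ be the even trapezoidal function equal to $1$ for $|x|\le\Lambda-\frac12$ and to $0$ for $|x|\ge\Lambda+\frac12$. Put $\psi(x)=\int_0^xM*\chi$, so that $\psi(\pm\infty)=\pm\Lambda$. For the even part we take
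$$
\hat A=A^0+\chi\,(A^\varepsilon-\underline A),\qquad \hat\alpha=K*I\hat A .
$$

For the odd part we use potentials. If $iO_j'=M*B_j$, then $\beta=JO$ solves (3.9). When $O_j$ is analytic and bounded in $|\mathrm{Im}\,u|\le\frac12$, this relation holds with $B_j=O_j^{[1]}-O_j^{[-1]}$.

For large $j$, (3.8) gives $B_j\approx\beta_j$, which is a discrete Cauchy–Riemann equation in the $(x,j)$ plane. It is solved exactly by
$$
p_j(u)=F\big(u+\tfrac{ij}2\big)+(-1)^j\,\overline{F\big(\bar u+\tfrac{ij}2\big)},\qquad F(z)=\frac1{2\pi i}\ln\frac{z-\Lambda}{z+\Lambda}.
$$
For even $j$, $p_j$ is a Poisson integral of the indicator function of the bulk. For odd $j$ it is imaginary, and $p_{n+1}(\pm\Lambda)=\pm\frac i\pi\ln\Lambda+O(1)$. This logarithm will produce the term $\ln\ln L$.

We set $\hat\beta=J\hat O$, where
$$
\begin{aligned}
j>n:&\quad \hat O_j=(k+1)\varepsilon\,p_j, &&\hat B_j=\hat O_j^{[1]}-\hat O_j^{[-1]},\\
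j\le n\text{ even}:&\quad \hat O_j=o_j\,M*\chi, &&\hat B_j=i\,o_j\chi',\\
j<n\text{ odd}:&\quad \hat O_j=\hat O_{n+1}-i\varepsilon\psi, &&\hat B_j=\hat B_{n+1}+\varepsilon\chi,
\end{aligned}\tag{3.15}
$$
and $o_j=\beta_1^\varepsilon+\beta^\varepsilon_3+\dots+\beta_{j-1}^\varepsilon$. These functions satisfy (3.9) exactly. Moreover $\hat\beta_n=i\varepsilon\psi$ tends to $\pm i\Theta$, as required to cancel the phase in (3.8).

Below, $\|\cdot\|$ is the norm of $\ell^2\otimes L^2(\mathbb R)$, and a dot denotes the bilinear sum over $j$.

**Proposition.** *There is $\varepsilon_0>0$ such that, for large $L$ and $|\varepsilon|\le\varepsilon_0$, equations (3.8)–(3.9) have a solution $A=\hat A+\tilde A$, $B=\hat B+\tilde B$, $\beta=\hat\beta+\tilde\beta$, holomorphic in $\varepsilon$, with*
$$
\sup_j j\|\tilde A_j\|_{L^2\cap L^\infty}+\|\tilde B\|+\|\tilde\beta'\|+\|\sqrt\nu\,\tilde\beta\|+\sup_{j>n}j^2\|\tilde B_j-\nu_j\tilde\beta_j\|_2\le C|\varepsilon| .\tag{3.16}
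$$
*Here $A$ is even in $\varepsilon$, while $B$ and $\beta$ are odd. For real $\varepsilon$, $A$ is real, $B_j$ is real for odd $j$ and imaginary for even $j$, and $y_j^\sigma(-x)=\overline{y_j^\sigma(x)}$.*

The proof is in Appendix A.3. The singular kernel found in [1] appears here as an operator that is unbounded at zero frequency. It does no harm because it is skew-adjoint.

### 3.6 The finite size spectrum

Put $\lambda=(k+1)\ln\Lambda/(\pi\Lambda)$. In Appendices A.4–A.6 we prove, uniformly for $|\varepsilon|\le\varepsilon_0$,
$$
\Omega(0)=(k+1)\,\varepsilon\,(1-\lambda)+O(1/\Lambda),\tag{3.17}
$$
$$
X(\varepsilon)=-\frac k{2(k+1)}+\frac{(k+1)\varepsilon^2}{2\pi^2}(1-2\lambda)+O(1/\Lambda),\tag{3.18}
$$
$$
X(0)=-\frac k{2(k+1)}+O(1/\Lambda^3).\tag{3.19}
$$

The remainder in (3.17) is odd and holomorphic in $\varepsilon$, so it is $O(|\varepsilon|/\Lambda)$. The remainder in (3.18) is holomorphic in $\varepsilon^2$. By Cauchy's estimate, its derivative in $\varepsilon^2$ is $O(1/\Lambda)$ for $|\varepsilon|\le\varepsilon_0/2$.

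Hence $X$ increases strictly with real $\varepsilon^2$ in this range, and the error in (3.18) improves to $O(|\varepsilon|^2/\Lambda+\Lambda^{-3})$. Substituting $\varepsilon=\pi m/2\Lambda$ and using (3.11) gives (3.5) and (3.6).

### 3.7 Summary

There is $s_0>0$ such that every value (2.1) with $|s|\le s_0$ is a limit of scaled gaps. **The spectrum has a continuous component at every level $k$.** For fixed $0<s\le s_0$, the number of distinct levels $x_m$ below (2.1) is
$$
\frac{2s}{\pi(k+1)}\big[\ln L+(k+1)\ln\ln L\big]+O(1).
$$
For the $3\otimes\bar3$ chain,
$$
x_m=-\frac14+\frac{\pi^2m^2}{4(\ln L+2\ln\ln L)^2}+O\Big(\frac{1+m^2}{\ln^3L}\Big).\tag{3.20}
$$
This proves the infinite degeneracy at $x=-\frac14$ conjectured in [1] and shows how it is lifted.

## 4 Conclusions and speculations

We have obtained the continuum (2.1) directly from the lattice. The charge $b=is$ is identified independently of the energy, through (3.6).

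For $k=1$ the relations $x+\frac14=s^2$, $\ln(D_2^+/D_2^-)=4\pi s$ and $\pi m\sim2s\ln L$ are those found numerically in [10] for the staggered spin-1 chain. The $\ln\ln L$ term does not appear there. In our construction it comes from the infinite tail $j>n$ of the isotropic fusion hierarchy.

Three things are not proved.

- We do not show that these levels are the lowest ones. For the effective central charge we therefore obtain only $c_{\rm eff}\ge6k/(k+1)$.
- We control an interval $|s|\le s_0$, rather than the whole half line.
- We do not treat periodic fermions, for which the reference solution is not positive and the estimates of Appendix A.1 do not apply.

We expect the same density of levels in the periodic sector, but this remains a conjecture.

## Appendix A. Details of the analysis of the integral equations

### A.1 Two linear estimates

**Lemma 1.** *(i) If $z$ is real and bounded, and $z\le\bar\nu\,K*Iz$, then $z\le0$.*

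*(ii) If $0\le\nu\le\bar\nu$, the Neumann series for $z=\nu K*Iz+g$ satisfies*
$$
\|z_j\|_p\le(j+1)^{-1}\sum_l(l+1)^2\|g_l\|_p,\qquad 1\le p\le\infty .
$$

*Proof.* Since $\int K=\frac12$, it suffices to consider the recurrence $z_j=\frac12\bar\nu_j(z_{j-1}+z_{j+1})$. Its solutions are spanned by $1/(j+1)$ and $j(j+2)$, and no non-zero bounded solution has $z_0=0$. The iterates of the constant $1$ therefore decrease to zero, which gives (i).

The Green function is $2a(a+2)/[3(a'+1)\bar\nu_l]$, with $a=\min(j,l)$ and $a'=\max(j,l)$. It is at most $(l+1)^2/(j+1)$, which gives (ii). ∎

**Lemma 2.** *If $\|h/\sqrt\nu\|<\infty$, the equations $B=\nu\beta+h$, $i\beta'=M*JB$ have a unique solution in $\ell^2\otimes L^2$. It satisfies*
$$
\|B/\sqrt\nu\|^2+\|\sqrt\nu\,\beta\|^2=\|h/\sqrt\nu\|^2,\qquad \|\beta'\|\le2\|B\| .
$$

*Proof.* In Fourier space the second equation reads $\beta=\mathcal DB$, with $\mathcal D=-J/(2\sinh\frac\omega2)$. This operator is skew-adjoint, so $\mathrm{Re}\langle\beta,B\rangle=0$. The identity and uniqueness follow.

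For $\delta>0$ the operator $(\nu+\delta)^{-1}-\mathcal D$ is invertible, being a bounded, strictly positive operator plus a skew-adjoint one. The resulting solutions are bounded in $\ell^2\otimes H^1$ uniformly in $\delta$, because $\nu_j\ge1/C$ except for $j=n$ on a bounded interval. A weak limit as $\delta\to0$ solves the equations. ∎

In particular,
$$
\sum_{j\ne n}\|\beta_j\|_{H^1}^2+\|\beta_n\|^2_{H^1(|x|\ge\Lambda)}+\sup_x\frac{|\beta_n(x)|^2}{1+r}\le C\|h/\sqrt\nu\|^2.\tag{A.1}
$$
We also note a reciprocity relation. If $(\beta,B)$ and $(\beta^\circ,B^\circ)$ are square integrable solutions of the second equation in (3.9), the Fourier form gives
$$
\int B\cdot\beta^\circ=\int\beta\cdot B^\circ.\tag{A.2}
$$

### A.2 Proof of (3.14)

The bound $v_j\le\bar A_j-\underline A_j\le C/j$ is immediate. Convexity of $\ln(1+e^z)$ gives
$$
\bar A-A^0\le\bar\nu K*I(\bar A-A^0)+\delta_{jn}\min(C,|\ln\rho|).
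$$
Lemma 1 then yields the $L^2$ bound.

Convexity also gives $v_j\le\bar\nu_j(K*Iv)_j$ for $j\ne n$, while $v_n\le C\rho$. Fix $x_0$ with $r_0=r(x_0)\ge1$, and let
$$
\mathsf h_j(x)=j+1+\frac{4(x-x_0)^2}{j+1}.
$$
Since $K*x^2=\frac12(x^2+\frac14)$, we have $\bar\nu K*I\mathsf h\le \mathsf h$. Considering $|x-x_0|\lessgtr r_0/2$ separately shows that $v_n\le C\mathsf h_n/r_0^2$. Lemma 1(i), applied to the positive part of $v-C\mathsf h/r_0^2$, gives $v_j(x_0)\le C(j+1)/r_0^2$.

### A.3 Proof of the Proposition

Let $\omega_j(x)=1/(j+||x|-\Lambda|)$, so that $\|\omega_j\|_2\le2/\sqrt j$. From (3.15) and the explicit form of $F'$,
$$
\begin{aligned}
&\hat B_j=\chi B_j^\varepsilon+O(\varepsilon\omega_j),\qquad \hat\beta_j=\chi\beta_j^\varepsilon+O(\varepsilon\omega_j)\quad(j\ne n),\\
&\hat\alpha_j=\alpha_j^0+\chi(\alpha_j^\varepsilon-\underline\alpha_j)+O(\varepsilon\omega_j)\quad(j<n).
\end{aligned}\tag{A.3}
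$$
Also $\hat\alpha_j=\alpha_j^0$ for $j>n$, and $\hat\beta_j=\hat B_j$ for $j\ge n+2$. The function $\hat B_n$ is supported in $||x|-\Lambda|\le\frac12$.

Write $\beta^*_j=\beta_j-i\Theta\,\delta_{jn}\,\mathrm{sgn}\,x$. At fixed $L$ we have $F'=O(z^{-2})$, so $\hat B$ and $\hat\beta^*$ lie in $\ell^2\otimes L^2$.

Consider sources $(g,h)$ in the ball
$$
\sum_jj^2\|g_j\|_{L^2\cap L^\infty}+\|h/\sqrt\nu\|\le R .
$$
Use Lemmas 1 and 2 to solve
$$
\tilde A=\nu\tilde\alpha+g,\qquad \tilde\alpha=K*I\tilde A,\qquad \tilde B=\nu\tilde\beta+h,\qquad i\tilde\beta'=M*J\tilde B .
$$
Compute $y^\sigma$ from $\alpha=\hat\alpha+\tilde\alpha$ and $\beta=\hat\beta+\tilde\beta$. Define new sources by
$$
g^{\rm new}+\sigma h^{\rm new}=\ln(1+y^\sigma)-\hat A-\sigma\hat B-\nu(\tilde\alpha+\sigma\tilde\beta).
$$
A fixed point solves (3.8)–(3.9). We show that, for small $R$ and $\varepsilon$, the new sources have norm at most $C(|\varepsilon|+R^2)$. Let $f(z)=\ln(1+e^z)$.

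**The nodes $j>n$.** Here $f''=O(j^{-2})$ and $1-\nu_j=O(j^{-2})$. Hence
$$
|g_j^{\rm new}|\le \frac C{j^{2}}\big(|\tilde\alpha_j|^2+|\beta_j|^2\big),\qquad 
|h_j^{\rm new}|\le \frac C{j^{2}}\big(|\varepsilon|\omega_j+|\tilde\alpha_j|^2+|\beta_j|^2\big).
$$
In $L^2\cap L^\infty$, the norm of $|\tilde\alpha_j|^2+|\beta_j|^2$ is at most
$$
C\big(R^2j^{-2}+|\varepsilon|^2j^{-3/2}+\|\tilde\beta_j\|^2_{H^1}\big).
$$
By (A.1) these bounds sum to $O(R^2+|\varepsilon|^2)$.

**The nodes $j<n$.** Put $\Delta=\alpha_j^\varepsilon-\underline\alpha_j+\sigma\beta_j^\varepsilon$ and $\tilde z=\tilde\alpha_j+\sigma\tilde\beta_j$. By (A.3), the new source equals
$$
f(\alpha_j^0+\chi\Delta)-f(\alpha_j^0)-\chi\big[f(\underline\alpha_j+\Delta)-f(\underline\alpha_j)\big]+O\big(|\varepsilon|\omega_j+(|\varepsilon|+R)|\tilde z|\big).
$$
The explicit terms vanish where $\chi=0$. They are $O(|\varepsilon||\alpha^0_j-\underline\alpha_j|)$ where $\chi=1$, and $O(\varepsilon)$ in between. By (3.14) they are $O(\varepsilon\omega_j)$.

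**The node $j=n$.** Write $y_n^\sigma=y_n^0e^z$, with $z=\hat z+\tilde z$ and $\tilde z=\tilde\alpha_n+\sigma\tilde\beta_n$. Then $|\hat z|\le C|\varepsilon|(1+r)$, and $\hat z$ decays exponentially outside the bulk. By (A.1), $|\tilde z|\le CR\sqrt{1+r}$.

Since $\rho$ decays doubly exponentially in $r$, the quantity $y_n^0(e^z-1)$ is uniformly small. Therefore
$$
g_n^{\rm new}+\sigma(h_n^{\rm new}+\hat B_n)=O\big(\nu_n(|\hat z|+|z|^2e^{2|z|})\big).
$$
The right side is $O(|\varepsilon|+R^2)$ in $L^\infty$ and in $L^2(dx/\nu_n)$. So is $\hat B_n$, since $\nu_n\ge1/C$ on its support.

Now choose $R\le1/8C$ and $\varepsilon_0=R/8C$. The map is holomorphic and sends the ball of radius $R$ into that of radius $R/4$. By Cauchy's estimate it is a contraction on the ball of radius $R/2$.

Its fixed point is holomorphic in $\varepsilon$ and vanishes at $\varepsilon=0$, which gives (3.16). The stated symmetries hold for (3.15) and are preserved by the iteration. ∎

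### A.4 The quantization condition

Write $\langle f\rangle=(2\Lambda)^{-1}\int\chi f$. For $j<n$, the functions $A_j,B_j,\alpha_j,\beta_j$ differ from their bulk values by $O(1)$ in $L^2(\chi\,dx)$. This follows from (3.14), (3.16) and (A.3). Their variances are thus $O(1/\Lambda)$, and their averages satisfy (3.8) up to $O(1/\Lambda)$.

Averaging (3.9) gives, for $j<n$ and to the same accuracy,
$$
\langle\alpha_j\rangle=\tfrac12\langle IA\rangle_j,\qquad \langle JB\rangle_j=0,\qquad \langle A_n\rangle=\langle B_n\rangle=0 .
$$
Hence $\langle B_j\rangle=B_j^{\varepsilon'}+O(1/\Lambda)$ for $j\le n$, where $\varepsilon'=\langle B_{n-1}\rangle$.

The equations for $\langle A_1\rangle,\dots,\langle A_{n-1}\rangle$ have Jacobian close to $\mathrm{diag}(1+1/\underline y_j)-I/2$, which is positive definite. So the averages are within $O(1/\Lambda)$ of the bulk solution with parameter $\varepsilon'$.

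Next, $i\Omega'=M*B_n=O(e^{-r})$, so $\Omega(x)=\Omega(0)+O(e^{-r})$ in the bulk. With (3.13),
$$
\Omega(0)=\langle\Omega\rangle+O(1/\Lambda)=(k+1)\varepsilon'+O(1/\Lambda).\tag{A.4}
$$

To find $\varepsilon'$, integrate $i\beta_n'=M*(B_{n+1}-B_{n-1})$ against $\chi$. Since $\beta_n=\pm i\Theta+O(1)$ near $\pm\Lambda$,
$$
2\Theta=2\Lambda\varepsilon'-\int\chi B_{n+1}+O(1).\tag{A.5}
$$
The trial function contributes
$$
\int\chi\hat B_{n+1}=i\big[\hat O_{n+1}\big]_{-\Lambda}^{\Lambda}+O(1)=-\frac2\pi(k+1)\,\varepsilon\ln\Lambda+O(1).
$$

For the correction we apply (A.2) with the following potentials: $O_j^\circ=p_j$ for $j>n$, $O_j^\circ=p_{n+1}$ for odd $j<n$, and $O_j^\circ=0$ for even $j\le n$. Then $\beta_j^\circ=0$ for $j\le n$, $\beta^\circ_{n+1}=p_{n+2}$, and $\beta_j^\circ=B_j^\circ$ for $j\geq n+2$. Thus
$$
\int\tilde B_{n+1}\,p_{n+2}=\sum_{j\le n+1,\ j\text{ odd}}\int\tilde\beta_jB_j^\circ+\sum_{j\ge n+2}\int(\tilde\beta_j-\tilde B_j)B_j^\circ .
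$$
The right side is $O(1)$, by (3.16) and $B_j^\circ=O(\omega_j)$. Since $\|p_{n+2}-\chi\|_2\le C$, it follows that $\int\chi\tilde B_{n+1}=O(1)$.

Now (A.5) gives $\varepsilon'=\varepsilon(1-\lambda)+O(1/\Lambda)$, and (A.4) becomes (3.17).

### A.5 The energy

We use the dilogarithm method [11] with a slowly varying weight. Let
$$
P(y)=\ln y\,\ln(1+y)+\mathrm{Li}_2(-y),\qquad dP=\ln y\;d\ln(1+y),
$$
with $\ln y$ read from (3.8). Put $w=A-\bar A$, $\bar y_j=j(j+2)$, and
$$
\mathcal V=\sum_j\Big[\tfrac12\sum_\sigma P(y_j^\sigma)-P(\bar y_j)-\bar\alpha_jw_j\Big].
$$
For $j\neq n$ the terms are $O(|w_j|^2+|B_j|^2)$. At fixed $L$, the functions $w,w',B,B',\beta^*,\beta'$ all lie in $\ell^2\otimes L^2$, which justifies the manipulations below. By (3.8)–(3.9),
$$
\mathcal V'=w'\cdot K*Iw+A_n'\ln\rho+\beta^*\cdot B'.\tag{A.6}
$$

Let $\delta(x)$ be the $\ell^2$ distance from $(A(x),B(x))$ to $(A^\varepsilon,B^\varepsilon)$. By (3.14), (3.16) and (A.3), $\delta$ is uniformly bounded and
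$$
\int_{|x|\le0.9\Lambda}\delta^2\le C .\tag{A.7}
$$
In this region $y_n^\sigma$ and its derivative are smaller than any power of $1/L$. For $j\neq n$ we have
$$
|A_j'|\le C(|\alpha_j'|+|\beta_j'|),\qquad \alpha'=K'*I(A-A^\varepsilon),\qquad i\beta_j'=M*\big(J(B-B^\varepsilon)\big)_j .
$$
Therefore $|w'(x)|_{\ell^2}$ is also bounded, and it obeys (A.7) on $|x|\le0.8\Lambda$.

Take $\zeta(x)=\zeta_0(x/\Lambda)$, where $\zeta_0$ is smooth, odd and equal to $1$ on $[\frac12,\infty)$. Multiply (A.6) by $\zeta$ and integrate. We treat the three terms in turn.

**First term.** Write $K*f=\frac12f+G*f'$, where $G$ is odd and decays exponentially. The term becomes
$$
-\frac14\int\zeta'\,w\cdot Iw+\frac12\iint\big(\zeta(x)-\zeta(x')\big)G(x-x')\,w'(x)\cdot Iw'(x').\tag{A.8}
$$
The factor $\zeta(x)-\zeta(x')$ is $O(|x-x'|/\Lambda)$, and it vanishes unless $[x,x']$ meets $[-\Lambda/2,\Lambda/2]$. So the double integral is $O(1/\Lambda)$.

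**Second term.** Integrate by parts and use $(\ln\rho)'=\pi L/\sinh\pi x$ and $|A_n|\le C\rho e^r$. Replacing $\zeta$ by $\coth\pi x$ costs $O(1/L)$. The term equals $2\pi^2X+O(1/L)$.

**Third term.** Since $J$ is antisymmetric, this term equals
$$
-\int\zeta'\beta^*\cdot B+\frac i2\iint\big(\zeta(x)-\zeta(x')\big)M(x-x')\,B(x)\cdot JB(x').
$$
Expand the double integral around $B^\varepsilon$. The constant part vanishes. The linear part is bounded by $C\|M*\zeta-\zeta\|_1=O(1/\Lambda)$. The quadratic part is $O(1/\Lambda)$ by (A.7).

Collecting the three terms,
$$
2\pi^2X=\int\zeta'\,U+O(1/\Lambda),\qquad U=\tfrac14w\cdot Iw-\mathcal V+\beta^*\cdot B.\tag{A.9}
$$

On the support of $\zeta'$ we may set $y_n^\sigma=0$. Then $U$ is a function of $(A_j,B_j)_{j\ne n}$ whose Hessian is bounded on $\ell^2$. At the bulk solution $\alpha^\varepsilon_j=\frac12(IA^\varepsilon)_j$, so its differential is
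$$
dU=B^\varepsilon\cdot d\beta=\varepsilon\,d\Omega .
$$
This has two consequences. Along the bulk family, $U^\varepsilon=U^0+\frac12(k+1)\varepsilon^2$. At a point $x$,
$$
U=U^\varepsilon+\varepsilon\big(\Omega-(k+1)\varepsilon\big)+O(\delta^2).
$$
Since $\int\zeta'=2$, (A.7) and (3.17) give
$$
\pi^2X=U^0+\tfrac12(k+1)\varepsilon^2(1-2\lambda)+O(1/\Lambda).
$$

It remains to evaluate $U^0$. Let $\mathcal L(y)=\frac12\ln y\ln(1+y)-P(y)$, the Rogers dilogarithm of $y/(1+y)$. Then
$$
U^0=\sum_j\Big[\mathcal L(\underline y_j)-\mathcal L(\bar y_j)+\tfrac12(\bar\alpha_j\underline A_j-\underline\alpha_j\bar A_j)\Big].
$$
The partial sums of the last term telescope to $O(j^{-1}\ln j)$ and tend to zero. Since $\underline y_{j+n}=\bar y_j$ and $\mathcal L(\infty)=\pi^2/6$, the rest equals $\sum_{j<n}\mathcal L(\underline y_j)-n\pi^2/6$.

For $j<n$ we have $1+\underline y_j=\sin^2\frac{(j+1)\pi}{n+2}\big/\sin^2\frac\pi{n+2}$. The Kirillov–Reshetikhin identity [14] states that
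$$
\sum_{j<n}\mathcal L(\underline y_j)=\frac{\pi^2}6\,\frac{n(n-1)}{n+2}.
$$
Hence $U^0=-\pi^2k/(2k+2)$, which proves (3.18).

### A.6 The threshold

At $\varepsilon=0$ the errors are smaller. Let $\theta$ be a cutoff equal to $1$ for $|x|\le0.7\Lambda$ and to $0$ for $|x|\ge0.8\Lambda$, with $|\theta'|\le C/\Lambda$. We have $0\le v_j\le(K*Iv)_j$ for $j\neq n$, and $v_n$ is negligible on the support of $\theta$. By (A.7),
$$
\int\theta v\cdot(1-K*I)\theta v=\int\theta^2v\cdot(v-K*Iv)+\frac12\iint K(x-x')\big(\theta(x)-\theta(x')\big)^2v(x)\cdot Iv(x')\le\frac C{\Lambda^2}.
$$
In Fourier space, $1-K*I$ dominates both $\frac12(1-I/2)$ and $1-1/\cosh\frac\omega2$. Therefore
$$
\int\theta^2v\cdot(1-I/2)v+\|K'*(\theta v)\|^2\le C\Lambda^{-2}.
$$
The second term controls $w'$ on $|x|\le0.6\Lambda$, so the double integral in (A.8) is $O(\Lambda^{-3})$.

Finally, on the support of $\zeta'$,
$$
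U-U^0=-\tfrac12v\cdot(1-I/2)v+O\Big(\sum_jv_j^2/j^2\Big),
$$
and the last sum is $O(\Lambda^{-3})$ by (3.14). Inserting this in (A.9) gives (3.19).

## Appendix B. Some algebraic considerations

In this appendix $\Theta=\pi m/2$ with $m\equiv L\pmod2$, and $L$ is fixed.

### B.1 The functions $T_j$ are polynomials

Define $O_j$ by
$$
O_0=0,\qquad iO_j'=M*B_j,\qquad (JO)_j=\beta_j-i\Theta\delta_{jn}.
$$
This fixes the $O_j$ up to a constant common to all odd $j$, and $O_n=\Omega$. Put
$$
T_j^\sigma=\exp\big(K*(\ln f_j+A_j)+\sigma O_j\big).\tag{B.1}
$$
These functions extend to $|\mathrm{Im}\,u|\le\frac12$ without zeros. They satisfy (3.7) on the real axis, because
$$
f_{j-1}f_{j+1}\phi_j^{[1]}\phi_j^{[-1]}=f_j^{[1]}f_j^{[-1]},\qquad K*\ln(x^2+\tfrac14)=\ln\big(x\coth\tfrac{\pi x}2\big),
$$
$$
\rho\,e^{-i\sigma\Theta\,\mathrm{sgn}\,x}=e^{-i\sigma\Theta}\tanh^L\tfrac{\pi x}2 .
$$

The sum $\sum_{j>n}\int(|O_j'|^2+|O_{j+2}-O_j|^2)$ is finite. Poincaré's inequality on dyadic rectangles of the $(x,j)$ plane then shows that $O_j$ grows at most logarithmically. Hence $|\ln T_j^\sigma|\le C_L\ln(2+|u|+j)$ in the strip.

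Relation (3.7) continues all the $T_j^\sigma$ analytically to $|\mathrm{Im}\,u|\le1$, with polynomial bounds, and meromorphically to the plane. It also determines them from $T^\sigma=T_1^\sigma$. So the $\Pi_jT_j^\sigma$ are the determinants $D_j^\sigma$.

Expanding $D_{j+1}^\sigma$ along its first row gives, for $j>n$,
$$
T^\sigma\big(u+\tfrac{ij}2\big)\,T_j^{-\sigma}\big(u-\tfrac i2\big)=\big(u+\tfrac{i(j-n)}2\big)^LT_{j+1}^\sigma(u)+\big(u+\tfrac{i(j+n)}2\big)^LT_{j-1}^\sigma(u-i).\tag{B.2}
$$
For $j\le n$ the same expansion holds with other polynomial coefficients. Taking $0\le\mathrm{Im}\,u\le1$ shows that $T^\sigma$ is analytic and polynomially bounded in the upper half plane. Expansion along the last row does the same in the lower half plane. Thus $T^\sigma$ is a polynomial.

Since $O_1'$ is imaginary, $T^+$ and $T^-$ have equal degrees. Since $1+y_1^\sigma\to4$ at infinity, this degree is $L$. We fix the free constant so that both leading coefficients equal $2$.

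The function $T_{n+1}^\sigma=D_{n+1}^\sigma/u^L$ is regular at $0$, so it is a polynomial. Inductively, for $j>n$, (B.2) allows $T_{j+1}^\sigma$ a pole only at $-i(j-n)/2$, and the last-row expansion allows one only at $+i(j-n)/2$. So for every $j\ge n$, $T_j^\sigma$ is a polynomial of degree $nL$ with leading coefficient $j+1$.

### B.2 The Bethe roots

Put $R_j^\sigma(z)=T_j^{-\sigma}(z-\frac i2(j+1))$ for $j\ge n$. Then (B.2) becomes
$$
T^\sigma(z)R_j^\sigma(z)=(z-ik)^LR_{j+1}^{-\sigma}(z+i)+(z+ik)^LR_{j-1}^{-\sigma}(z-i).\tag{B.3}
$$
The sequences of polynomials of degree at most $nL$ obeying (B.3) form a finite-dimensional space. The shift in $j$ acts on it injectively. Comparing leading coefficients shows that any eigenvalue $t$ satisfies $(t+1/t)^2=4$.

Therefore $R_j=R'(z,j)+(-1)^jR''(z,j)$, with $R'$ and $R''$ polynomial in $j$. For either sign, $R'^{\sigma}\pm\sigma R''^{\sigma}$ is a solution of (B.3) that is polynomial in $(z,j)$. It agrees with $R_j^\sigma$ for $(-1)^j=\pm\sigma$.

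Re-express this solution in the variables $z$ and $z'=z-ij$. The shifts in (B.3) leave $z'$ fixed, so the coefficient of each power of $z'$ solves (3.2).

The two components of a non-zero solution of (3.2) have the same degree $N$ and the same leading coefficient. Expanding (3.2) at infinity gives
$$
T^+T^-=u^{2L}\Big(2+\frac{k(k+1)L-S(S+1)}{u^2}+\dots\Big)^2,\qquad S=kL-N.\tag{B.4}
$$

To find $N$, note that $(1+y_j^\sigma)/(j+1)^2\to1$ uniformly as $j\to\infty$. By (3.7), the zeros of $T_j^\sigma(jw)$ then tend to $w=\pm i/2$. Hence the top homogeneous part of our polynomial solution is proportional to
$$
(z-z')\,z^p\,z'^{\,nL-p}
$$
for some $p$. Equation (3.2) thus has solutions of degrees $p$ and $p+1$. They must give the same value of $S(S+1)$ in (B.4), which forces $p=kL$.

We take for $Q_\pm$ the monic solution of degree $kL$. The value $p=kL$ also shows that $T_j^\sigma(0)\sim j\,(j/2)^{nL}$ for large $j$.

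### B.3 Regularity and energy

Cramer's rule applied to (3.2) gives, for $j\ge n$,
$$
T_j^\sigma\big(u+\tfrac i2\big)Q_\sigma\big(u+\tfrac{ij}2\big)=\phi_jT_{j-1}^{-\sigma}(u)\,Q_{-\sigma}\big(u+\tfrac{ij}2+i\big)+W_j(u)\,Q_{\sigma(-1)^j}\big(u-\tfrac{ij}2\big),\tag{B.5}
$$
where $W_j=\prod_{a=1}^n(u+\frac i2(j-n)+ia)^L$. There is a mirror identity with all shifts reversed.

For $j\geq n$, the reflection symmetry in the Proposition makes $T_j^\sigma$ real on the imaginary axis. It is positive at $0$ for large $j$, and $y_j^\sigma(0)>0$ for $j>n$. By (3.7) and the absence of zeros, $T_j^\sigma>0$ on $[-\frac i2,\frac i2]$ for all $j\ge n$.

Taking $j=n$ and $u=0$ in (B.5) shows that $Q_\sigma(ik)$ and $Q_\sigma(-ik)$ vanish together. Suppose they do. For $l\ge1$ put
$$
q_{\pm l}=\mathrm{Re}\big[Q_{\sigma(-1)^l}(z)/z^{kL}\big]\quad\text{at }z=\pm i(k+l).
$$
Taking $j=n+1$ and $u=-\frac i2$ in (B.5) gives $q_1q_{-1}\le0$. Taking $j=n+2l$ and $u=0$ in (B.5) and its mirror gives
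$$
q_{\pm(l+1)}=c_\pm q_{\pm l}-c_\pm'q_{\mp l},\qquad c_\pm,c'_\pm>0 .
$$
So $q_lq_{-l}\le0$ for all $l$, which contradicts $q_{\pm l}\to1$. Hence $Q_\sigma(\pm ik)\ne0$.

There are no exact strings either. If $Q_\sigma(z)=Q_{-\sigma}(z-i)=0$, then (3.2) would produce roots at $z+i,z+2i,\dots$ without end.

The logarithmic derivative of (B.5) at $j=n$, $u=0$ now shows that (3.3) gives the energy (3.4). On the other hand, (B.1) gives
$$
T_n^+T_n^-=\prod_{l=1}^k\big(u^2+(2l-\tfrac12)^2\big)^{2L}\,e^{2K*A_n}.
$$
Differentiating at $u=i/2$,
$$
E=Le_k-\pi\int\frac{\cosh\pi x}{\sinh^2\pi x}A_n(x)\,dx .
$$
This is real. Together with $O_n=\Omega$, it gives (3.11).

### B.4 The solutions give eigenvalues

It remains to exclude a spurious solution. We use two results of the algebraic Bethe ansatz, for inhomogeneous twisted chains in the grading $[001]$.

(a) An on-shell Bethe vector is an eigenvector of the fused transfer matrices, with the usual eigenvalues [15]. These eigenvalues do not depend on the grading [16].

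(b) Its pairing with the dual Bethe vector is the Jacobian of the Bethe equations times an explicit product [17]. The product is finite and non-zero provided that:

- the roots on each level are distinct and avoid the zeros of the vacuum eigenvalues;
- no two roots of the first level differ by $2i$;
- no two roots of different levels differ by $i$.

Statement (a) also covers the auxiliary space $\bar V$. Transfer matrices of Kac modules are polynomial in the charge $b$, so the eigenvalue formula extends from tensor representations to all $b$. The dual atypical representations are then reached successively as composition factors.

We follow the deformation idea of Tarasov and Varchenko [18]. Replace (3.2) by
$$
T^\sigma Q_\sigma=\varphi_\sigma(u+ik)\,Q_{-\sigma}(u-i)+\kappa\,\varphi_\sigma(u-ik)\,Q_{-\sigma}(u+i),\qquad 
\varphi_\sigma=\prod_{a=1}^L(u-\xi_{\sigma a}).\tag{B.6}
$$
Here $\kappa\ne-1$ and $N=kL$. Divisibility by $Q_\sigma$ imposes $2N$ equations on the $2N$ coefficients of $Q_\pm$. Our solution lies over $\kappa=1$, $\xi=0$.

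**No roots escape to infinity.** Take a sequence of solutions with convergent parameters, and pass to a subsequence on which all roots converge in $\mathbb C\cup\{\infty\}$. Suppose $N_\sigma$ roots of $Q_\sigma$ stay bounded. Then $T^\sigma$ has $L+N_{-\sigma}-N_\sigma$ bounded roots. This number is at most $L$ for both signs, so $N_+=N_-$ and the $T^\sigma$ converge.

If the limit has $\kappa\ne\pm1$, the coefficient of $u^{2L-1}$ in $T^+T^-$ determines the number of roots. Hence $N_\pm=N$. If the parameters are fixed at $\kappa=1$, $\xi=0$, the same conclusion follows from (B.4) and $S\ge0$.

Our solution is therefore isolated. An irreducible component $Z$ of (B.6) through it has dimension $2L+1$, and it projects onto all parameters with $\kappa\ne\pm1$.

**The limit $\kappa\to0$.** At $\kappa=0$ and generic $\xi$, the roots form chains $\xi-ik+il$, $0\le l<\ell$, which alternate between $Q_+$ and $Q_-$. The next point $l=\ell$ is a root of $T^+$ or $T^-$. The Jacobian is triangular and non-zero.

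For small $\kappa$, write the points of a chain as $\xi-ik+il+d_0+\dots+d_l$. If $\ell>n$, (B.6) forces $d_0=\dots=d_n=0$. Then $\xi-ik$ would be a root on all of $Z$, contrary to B.3. So $\ell\le n$, and (B.6) gives
$$
d_l\asymp\kappa^{\ell-l}\quad(l<\ell),\qquad d_\ell\asymp\kappa\quad(\ell<n),\qquad d_\ell\asymp\kappa^2\quad(\ell=n).
$$

In the grading $[001]$ the two levels of roots are the zeros of $Q_+$ and of $T^-$. For small $\kappa\ne0$ the estimates above give all the conditions in (b). The passage from $(Q_+,Q_-)$ to $(Q_+,T^-)$ is locally invertible by division in (B.6), so the Jacobian remains non-zero.

The Bethe vector is thus non-zero on an open subset of $Z$. There, by (a), the $D_n^\pm$ are joint eigenvalues of $\tau^\pm$. This is a closed algebraic condition, so it holds on all of $Z$, and in particular at our solution. This completes the proof of the Theorem. ∎

## References

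[1] F. H. L. Essler, H. Frahm and H. Saleur, Nucl. Phys. B712 (2005) 513, cond-mat/0501197.

[2] R. M. Gade, J. Phys. A32 (1999) 7071.

[3] J. Links and A. Foerster, J. Phys. A32 (1999) 147.

[4] H. Saleur and V. Schomerus, Nucl. Phys. B775 (2007) 312.

[5] H. Frahm and M. J. Martins, Nucl. Phys. B847 (2011) 220.

[6] H. Frahm and K. Hobuß, "Spectral flow for an integrable staggered superspin chain", arXiv:1703.08054.

[7] Y. Ikhlef, J. L. Jacobsen and H. Saleur, Phys. Rev. Lett. 108 (2012) 081601.

[8] C. Candu and Y. Ikhlef, J. Phys. A46 (2013) 415401.

[9] V. V. Bazhanov, G. A. Kotousov, S. M. Koval and S. L. Lukyanov, JHEP 08 (2019) 087.

[10] A. Sedrakyan, "Non-compact continuum limit of a $\mathbb Z_2$-staggered integrable spin-1 chain", arXiv:2611.36439.

[11] A. Klümper and P. A. Pearce, Physica A183 (1992) 304.

[12] J. Suzuki, "Functional relations in Stokes multipliers", quant-ph/0003066.

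[13] L. Hilfiker and I. Runkel, "Existence and uniqueness of solutions to Y-systems and TBA equations", arXiv:1708.00001.

[14] A. N. Kirillov and N. Yu. Reshetikhin, J. Phys. A20 (1987) 1565; see also A. Kuniba, T. Nakanishi and J. Suzuki, arXiv:1010.1344, Section 5.

[15] K. Lu, "On Bethe eigenvectors and higher transfer matrices for supersymmetric spin chains", arXiv:2209.14416.

[16] C. Huang, K. Lu and E. Mukhin, "Solutions of $\mathfrak{gl}_{m|n}$ XXX Bethe ansatz equation and rational difference operators", arXiv:1811.11225.

[17] A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy and N. A. Slavnov, "Norm of Bethe vectors in models with $\mathfrak{gl}(m|n)$ symmetry", arXiv:1705.09219.

[18] V. Tarasov and A. Varchenko, Int. Math. Res. Notices (1995) 637.
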